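\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\co}{co}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The gradient flow of the Carnot--Carath\'eodory distance]
{Uniqueness for the singular gradient flow of the Carnot--Carath\'eodory distance in two step groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the generalized gradient flow of the distance from the boundary of a bounded open set is unique in the first Heisenberg group, and that it may branch in every other two step Carnot group. In all two step groups we show that the cut locus is invariant under this flow and has the homotopy type of the open set.
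\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a Riemannian manifold, the distance from the boundary of a bounded open set $\Omega$ has a gradient flow that continues through its singularities. Albano, Cannarsa, Nguyen and Sinestrari \cite{ACNS} showed that its trajectories are unique, depend continuously on the initial point, reach the singular set within a fixed time and never leave it. They deduced that $\Omega$ has the homotopy type of the singular set, a fact due to Lieutier \cite{Li} in Euclidean spaces. Cannarsa, Cheng and Fathi \cite{CCF} extended this topological statement to Tonelli Hamiltonians and proved local contractibility.

The sub-Riemannian flow has recently been constructed by Chatzakou \cite{Ch}. Let $\G$ be a two step Carnot group with first layer $V_1$ and Carnot--Carath\'eodory distance $d$. Let $\Omega\subset\G$ be bounded and open, and set $\nu=d(\cdot,\G\setminus\Omega)$. A {\em generalized characteristic} is a horizontal curve in $\Omega$ whose horizontal velocity satisfies
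\begin{equation}\label{flow}
\dot\gamma(t)\in D_H^+\nu(\gamma(t))\qquad\mbox{for a.e. }t,
\end{equation}
where $D_H^+\nu$ is the horizontal superdifferential. Precise definitions are collected in Section~\ref{basic}. By \cite[Theorem 1.5]{Ch}, from every point of $\Omega$ there starts a solution of \eqref{flow} defined on $[0,\infty)$. The same paper shows that the set $\Sigma_H$ where $\nu$ is not h-differentiable is invariant for short times, but not for all times, already in the first Heisenberg group $\H^1$.

Uniqueness is left open in \cite{Ch}, also for $\H^1$. The Riemannian proof uses semiconcavity along the segment joining two trajectories. Here that segment is not horizontal, while the flow only sees horizontal derivatives. There is no general principle to replace this argument: even horizontal vector fields that are Lipschitz for $d$ may have several integral curves through a point, as shown by Magnani and Trevisan \cite{MT}. Our main result settles the question in all two step groups.

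\begin{teo}[Characterization of uniqueness]\label{main}
Let $\G$ be a two step Carnot group.
\begin{enumerate}
\item If $\G=\H^1$, then for every bounded open set $\Omega$ and every $x\in\Omega$ there is exactly one generalized characteristic $\gamma_x:[0,\infty)\to\Omega$ with $\gamma_x(0)=x$. The map $(x,t)\mapsto\gamma_x(t)$ is a continuous semiflow.
\item If $\G\neq\H^1$, that is, if $\dim V_1\geq3$, then there are a bounded open set $\Omega$ and a point $x_0\in\Sigma_H$ from which there starts a one parameter family of distinct smooth generalized characteristics. Near $x_0$ the function $\nu$ is the minimum of four smooth functions.
\end{enumerate}
\end{teo}

No regularity of $\partial\Omega$ is assumed. Part (1) is not a consequence of semiconcavity alone: the example for (2) is built on a function of $\H^1$ that is semiconcave in the Euclidean sense and whose horizontal gradient flow branches.

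To prove (1), we estimate the area between two trajectories instead of their distance. We weight the area of a surface lying in the singular set by the reciprocal of the jump of $d\nu$. Consider the map $F_h$ that sends $x$ to the maximum point of $\nu-d(x,\cdot)^2/(2h)$. In the Riemannian setting this map goes back to Cannarsa and Cheng \cite{CC}, and its iterates are studied in \cite{CCHW}. We show that, up to factors $1+O(h)$ and in a strongly anisotropic norm, $F_h$ contracts vectors and enlarges jumps. In dimension three the quotient of area and jump does not depend on the norm. Hence $F_h$ increases the weighted area at most by a factor $1+Ch$, and this estimate can be iterated. We then join any trajectory to the iterates of $F_h$ by a surface of area $O(h)$, and Stokes' theorem gives uniqueness.

The other two properties used in \cite{ACNS}, invariance and a uniform entrance time, are also missing for $\Sigma_H$, see \cite[Section 1.1]{Ch}. They hold in all two step groups for the {\em cut locus}
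\[
\Cut(\Omega)=\{x\in\Omega:\ \nu(y)<\nu(x)+d(x,y)\ \mbox{for all }y\neq x\},
\]
namely the set of points beyond which no minimizer from $\partial\Omega$ can be prolonged. It contains $\Sigma_H$. For Tonelli Hamiltonians, the propagation of cut points is studied in \cite{CCHW}.

\begin{teo}[Global propagation]\label{propag}
Let $\G$ have step two and let $\gamma:[0,\infty)\to\Omega$ be a generalized characteristic. Then $\gamma(t)\in\Cut(\Omega)$ for all $t\geq\max\nu-\nu(\gamma(0))$. If $\gamma(0)\in\Cut(\Omega)$, then $\gamma(t)\in\Cut(\Omega)$ for all $t\geq0$ and $\gamma(t)\in\Sigma_H$ for a.e.\ $t\geq0$.
\end{teo}

Thus a singularity can be lost only on a negligible set of times. In \cite[Theorem 4.6]{Ch} the loss is shown to occur at isolated times when $\G=\H^1$ and $\nu$ is the minimum of two smooth distance functions.

By Theorem~\ref{main}, the flow does not provide a homotopy outside $\H^1$. A regularized flow does.

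\begin{teo}[Homotopy type]\label{homot}
Let $\G$ have step two. The inclusion of $\Cut(\Omega)$ into $\Omega$ is a homotopy equivalence, and $\Cut(\Omega)$ is locally contractible.
\end{teo}

Abnormal minimizers are allowed, so $\nu$ need not be semiconcave in the Euclidean sense, see \cite{MM}. An earlier result of Albano on the singular support, recalled in \cite[Section 1]{Ch}, requires this semiconcavity and a smooth boundary. We do not decide whether $\Cut(\Omega)$ can be replaced by the set of points with several nearest points, as suggested in \cite{Ch} for $\H^1$.

The last two theorems rest on the horizontal semiconcavity of $d^2$, proved by Dragoni, Liu and Zhang \cite{DLZ} building on \cite{BR}, and on the description of the h-subdifferential by reachable gradients, due to Magnani and Scienza \cite{MS}.

\section{Basic notions}\label{basic}

We identify $\G$ with its Lie algebra $V_1\oplus V_2$, where $V_2=[V_1,V_1]\neq\{0\}$, so that $xy=x+y+\frac12[x,y]$. We fix a scalar product making the layers orthogonal, and we write $x_H$ for the component of $x$ in $V_1$. An orthonormal basis $e_1,\dots,e_m$ of $V_1$ gives left invariant fields $X_1,\dots,X_m$. A {\em horizontal curve} is a curve that is locally Lipschitz for $d$. Its derivative is a.e.\ of the form $\sum a_iX_i$, and we set $\dot\gamma=\sum a_ie_i$. Balls of $d$ are denoted by $B(x,r)$. In step two every length minimizer is normal \cite[Theorem 2.22]{Ri}, hence real analytic when it has constant speed.

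A function $u$ is {\em h-differentiable} at $x$ if $u(xy)=u(x)+\lan p,y_H\ran+o(d(0,y))$ for some $p\in V_1$, denoted by $\nabla_Hu(x)$. It is {\em h-convex} if $t\mapsto u(x\cdot tv)$ is convex for all $x\in\G$ and $v\in V_1$.

\begin{defin}
The {\em horizontal superdifferential} $D^+_Hu(x)$ is the set of $p\in V_1$ such that $u(xv)\leq u(x)+\lan p,v\ran+o(|v|)$ as $v\to0$ in $V_1$.
\end{defin}

We use the following two results.

\begin{teo}[\cite{DLZ}, Theorem 1.1]\label{dlz}
There is $K\geq1$, depending only on $(\G,d)$, such that $x\mapsto K|x_H|^2-d(y,x)^2$ is h-convex for every $y\in\G$.
\end{teo}

\begin{teo}[\cite{MS}]\label{ms}
Let $w:\G\to\R$ be continuous and h-convex, and let $\partial_Hw(x)$ be the set of $p\in V_1$ with $w(xv)\geq w(x)+\lan p,v\ran$ for all $v\in V_1$. Then $\partial_Hw(x)=-D_H^+(-w)(x)$. This set is nonempty and is the closed convex hull of the limits of $\nabla_Hw(x_k)$ along sequences of h-differentiability points $x_k\to x$. It is a singleton if and only if $w$ is h-differentiable at $x$. The graph of $\partial_Hw$ is closed.
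\end{teo}

\begin{prop}\label{super}
Let $u=d(\cdot,E)$, with $E\subset\G$ closed and nonempty.
\begin{enumerate}
\item For $x\notin E$, the set $D^+_Hu(x)$ is the convex hull of a nonempty compact set of unit vectors. It is a singleton if and only if $u$ is h-differentiable at $x$, and it is upper semicontinuous in $x$.
\item $u(xv)^2\leq u(x)^2+2u(x)\lan p,v\ran+K|v|^2$ for $x\notin E$, $p\in D_H^+u(x)$ and $v\in V_1$.
\item If $\beta$ is a horizontal curve, then for a.e.\ $t$ with $\beta(t)\notin E$ we have $(u\circ\beta)'(t)=\lan p,\dot\beta(t)\ran$ for all $p\in D_H^+u(\beta(t))$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem~\ref{dlz}, $w(x)=K|x_H|^2-u(x)^2$ is a supremum of h-convex functions, hence h-convex. Outside $E$ we have $\partial_Hw(x)=2Kx_H-2u(x)D_H^+u(x)$. Moreover $|\nabla_Hu|=1$ at h-differentiability points, because $u$ is $1$-Lipschitz and decreases with unit slope along a minimizer to $E$. So (1) and (2) follow from Theorem~\ref{ms}.

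At a Lebesgue point $t$ of $\dot\beta$, the distance between $\beta(t+\ep)$ and $\beta(t)\cdot\ep\dot\beta(t)$ is $o(\ep)$. Hence $u(\beta(t+\ep))\leq u(\beta(t))+\ep\lan p,\dot\beta(t)\ran+o(\ep)$ for both signs of $\ep$, which gives (3).
\end{proof}

By (3), along a generalized characteristic we have a.e.
\begin{equation}\label{minimal}
(\nu\circ\gamma)'=|\dot\gamma|^2,\qquad\dot\gamma=p_0(\gamma),
\end{equation}
where $p_0(x)$ is the element of least norm of $D^+_H\nu(x)$.

For $s>0$ and $x,y\in\G$ we define
\[
\Gamma(s,x,y)=\nu(x)-\nu(y)+\frac{d(x,y)^2}{2s}+\frac s2,\qquad g(s,x)=\min_y\Gamma(s,x,y).
\]
Since $\Gamma=\big(\nu(x)+d(x,y)-\nu(y)\big)+(d(x,y)-s)^2/(2s)$, we have $\Gamma\geq0$, with equality exactly when $\nu(y)-\nu(x)=d(x,y)=s$. The function $g$ is continuous, and $g(s,x)=0$ implies $g(s',x)=0$ for $s'<s$. A point $x\in\Omega$ belongs to $\Cut(\Omega)$ if and only if $g(s,x)>0$ for all $s>0$.

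If $\beta$ is a horizontal curve, then concatenation gives
\begin{equation}\label{concat}
\Gamma(s+t-t',\beta(t'),y)\leq\Gamma(s,\beta(t),y)+\int_{t'}^t\Big(\frac{|\dot\beta|^2+1}{2}-(\nu\circ\beta)'\Big)
\end{equation}
for $t'<t$. This also holds for $s=0$ and $y=\beta(t)$, if we set $\Gamma(0,y,y)=0$. When $\beta$ lies in $\Omega$, the integrand equals $\frac12|\dot\beta-p|^2$ for any unit vector $p\in D^+_H\nu(\beta)$.

\section{Propagation of singularities}

For $x\in\Omega$ we set $\kappa(s,x)=K(1/\nu(x)+1/s)$. For $y\neq x$ we choose a unit vector $p'\in D_H^+d(y,\cdot)(x)$ and set $q(s,x,y)=d(x,y)p'/s$. We also set $q(s,x,x)=0$.

\begin{lem}[Corner estimate]\label{corner}
Let $x\in\Omega$, $y\in\G$, $s>0$ and $p\in D^+_H\nu(x)$. Then
\[
|p+q|^2\leq2\kappa\Gamma,\qquad 1-|p|^2\leq\big(\diam D_H^+\nu(x)\big)^2\leq8\kappa\Gamma .
\]
In particular $\Sigma_H\subset\Cut(\Omega)$.
\end{lem}

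\begin{proof}
We apply Proposition~\ref{super}(2) to $\nu$ and to $d(y,\cdot)$, and use $\sqrt{1+a}\leq1+a/2$. For all $v\in V_1$ we get
\[
0\leq\Gamma(s,xv,y)\leq\Gamma(s,x,y)+\lan p+q,v\ran+\frac\kappa2|v|^2 .
\]
Minimizing in $v$ gives the first estimate, hence the bound on the diameter. Finally, $p=\sum\lambda_ip_i$ is a convex combination of unit vectors of $D^+_H\nu(x)$, so $1-|p|^2=\sum\lambda_i|p_i-p|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{propag}]
Let $\nu_0=\nu(\gamma(0))$ and $\theta=1-|\dot\gamma|^2\geq0$. By \eqref{minimal}, $\nu\circ\gamma\geq\nu_0$, and the integrand in \eqref{concat} is $\theta/2$.

Suppose that $\gamma(t_1)\notin\Cut(\Omega)$, so that $\Gamma(s,\gamma(t_1),y)=0$ for some $s>0$ and some $y$. By \eqref{concat} and Lemma~\ref{corner},
\[
\theta(t)\leq4K\Big(\frac1{\nu_0}+\frac1s\Big)\int_t^{t_1}\theta\qquad\mbox{for a.e. }t<t_1 .
\]
Gronwall's lemma gives $\theta=0$ a.e.\ on $[0,t_1]$. Thus $\nu(y)=\nu_0+t_1+s$, while $d(\gamma(0),y)\leq t_1+s$. It follows that $t_1<\max\nu-\nu_0$ and that $\gamma(0)\notin\Cut(\Omega)$. This proves both claims on the cut locus.

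Now let $\gamma(0)\in\Cut(\Omega)$. At a.e.\ time with $\theta(t)>0$, the set $D^+_H\nu(\gamma(t))$ contains a vector of norm less than one, so $\gamma(t)\in\Sigma_H$. It suffices to show that $N=\{\theta=0\}$ has no density point $t_0>0$.

Suppose that $t_0$ is such a point. Using \eqref{concat} with $y=\gamma(t+s)$, and Lemma~\ref{corner}, we find $C$ such that
\begin{equation}\label{submean}
\theta(t)\leq\frac Cs\int_t^{t+s}\theta\qquad\mbox{for a.e. $t$ and all }0<s\leq t_0+1 .
\end{equation}
Put $I(s)=\int_{t_0}^{t_0+s}\theta$ for $0<s\leq1$. By \eqref{submean} we have $\theta\leq CI(2s)/s$ a.e.\ on $[t_0,t_0+s]$. Hence
\[
I(s)\leq C\,\frac{|[t_0,t_0+s]\setminus N|}{s}\,I(2s),
\]
and therefore $I(s)=O(s^k)$ as $s\to0$, for every $k$. On the other hand, with $T=t_0+s$, inequality \eqref{submean} says that $(T-t)^{-C}\int_t^T\theta$ is nondecreasing on $[0,T)$. Thus $I(s)\geq(s/T)^C\int_0^{t_0}\theta$. The last integral is positive because $\gamma(0)$ is a cut point. This is a contradiction.
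\end{proof}

\begin{proof}[Proof of Theorem~\ref{homot}]
The function
\[
\rho(s,x)=\min_{s\leq s'\leq s+1}\kappa(s',x)\,g(s',x)
\]
is continuous on $(0,\infty)\times\Omega$ and vanishes exactly where $g$ does. By Lemma~\ref{corner}, $(\diam D^+_H\nu(x))^2\leq8\rho(s,x)$. We construct a continuous map $V:(0,\infty)\times\Omega\to V_1$, smooth on $\{g>0\}$, such that
\begin{equation}\label{field}
|V|\leq1,\quad|V-p|^2\leq9\rho(s,x),\quad\lan V,p\ran\geq-\nu(x)\qquad\mbox{for all }p\in D^+_H\nu(x).
\end{equation}
If $g(\bar s,\bar x)>0$, then by upper semicontinuity the constant $p_0(\bar x)$ satisfies \eqref{field} near $(\bar s,\bar x)$. The conditions are convex in $V$, so a partition of unity defines $V$ on $\{g>0\}$. On $\{g=0\}$ we set $V=\nabla_H\nu$. Continuity at these points follows from \eqref{field} and upper semicontinuity.

For $x\in\Omega$ and $T>0$ consider the problem
\[
\dot\beta(t)=V(T-t,\beta(t)),\qquad\beta(0)=x .
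\]
Solutions exist by Peano's theorem. They have speed at most one and satisfy $\nu(\beta(t))\geq e^{-t}\nu(x)$, so they extend to $[0,T]$. For $0\leq\delta\leq1$ put $G(t)=g(T+\delta-t,\beta(t))$. By \eqref{concat} and \eqref{field},
\[
G(t')\leq G(t)+\frac92\int_{t'}^t\kappa(T+\delta-r,\beta(r))\,G(r)\,dr\qquad\mbox{for }t'<t.
\]
Gronwall's lemma yields
\begin{equation}\label{keep}
g(T+\delta,x)>0\ \Longrightarrow\ g(T+\delta-t,\beta(t))>0
\end{equation}
for all $t\in[0,T]$ with $t<T+\delta$.

We claim that $\beta$ is unique. If $g(T,x)>0$, then by \eqref{keep} it stays where $V$ is smooth. Otherwise choose $y$ with $\Gamma(T,x,y)=0$, and put $\Gamma(t)=\Gamma(T-t,\beta(t),y)$. Take a unit vector $p\in D^+_H\nu(\beta(t))$ and $q=q(T-t,\beta(t),y)$. Proposition~\ref{super}(3), Lemma~\ref{corner} and \eqref{field} give, for a.e.\ $t<T$,
\[
\Gamma'=\lan p+q,V\ran+\frac{|q|^2-|p|^2}2=\lan p+q,V-p\ran+\frac{|p+q|^2}2\leq6\kappa\Gamma .
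\]
So $\Gamma\equiv0$ and $\nu(\beta(t))=\nu(x)+t$. Thus $\beta$ prolongs a fixed minimizer from $\partial\Omega$ to $x$ to a longer minimizer, and it is determined by analyticity.

Set $\Psi(x,T)=\beta(T)$ and $\Psi(x,0)=x$. Then $d(\Psi(x,T),x)\leq T$, and $\Psi$ is continuous by uniqueness and the Arzel\`a--Ascoli theorem. By \eqref{keep}, $\Psi(x,T)\in\Cut(\Omega)$ whenever $g(T,x)>0$. This holds for all $T>0$ if $x$ is a cut point, and for all $x$ if $T=\max\nu$. Hence $\Psi(\cdot,\max\nu)$ is a homotopy inverse of the inclusion.

Finally, let $x\in\Cut(\Omega)$ and $T>0$. Choose a Euclidean ball $W\subset\Omega\cap B(x,T)$ centered at $x$ on which $g(T,\cdot)>0$. Inside $\Cut(\Omega)\cap B(x,2T)$, the inclusion of $\Cut(\Omega)\cap W$ is homotopic to $\Psi(\cdot,T)$. This map is null homotopic there, because it factors through $W$.
\end{proof}

\section{Properties of the proximal map}\label{prox}

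In this section $\G=\H^1=\R^2\times\R$, with $[x,y]=\omega(x_H,y_H)Z$ and $Z=(0,1)$. Here $\omega(a,b)=\lan Ja,b\ran$, and $J$ is the rotation by $\pi/2$. Tangent vectors $A=(A_H,A_3)$ and covectors $P=(P_H,P_3)$ are written in the left invariant frame $X_1,X_2,Z$. For instance, $df=(\nabla_Hf,Zf)$.

We fix $x_0\in\Omega$. All constants $C$, including those implicit in $O(\cdot)$ and $\asymp$, depend only on $\Omega$ and $x_0$. So does the threshold below which $h>0$ is called small.

\begin{lem}\label{envelope}
There are a Euclidean ball $U$ centered at $x_0$ and a family $\cF$ of smooth functions, compact in $C^2(\overline U)$, such that $|\nabla_Hf|=1$ for all $f\in\cF$ and $\nu=\min_{f\in\cF}f$ on $U$.
\end{lem}

\begin{proof}
We recall two standard facts, see \cite{AR}. The function $d(o,x)$ is smooth on $\{o_H\neq x_H\}$. A minimizer projects onto a segment or onto a circular arc making at most one turn.

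Let $\nu_0=\nu(x_0)$ and take $\overline U\subset B(x_0,\nu_0/20)$. Let $\cF$ consist of the functions $\nu(o)+d(o,\cdot)$ with $o\in\overline\Omega$ and $|o_H-(x_0)_H|\geq\nu_0/4$. They are all at least $\nu$. Given $x\in U$, let $o$ be the midpoint of a minimizer from $\partial\Omega$ to $x$. Then $\nu(x)=\nu(o)+d(o,x)$ and $|o_H-x_H|\geq\nu(x)/\pi$. Since $19/(20\pi)-1/20>1/4$, this point $o$ is admissible.
\end{proof}

We call $f\in\cF$ {\em active} at $x$ if $f(x)=\nu(x)$, and we set
\[
D^+\nu(x)=\co\{df(x):\ f\mbox{ active at }x\}.
\]
We use the usual calculus of minima of compact families, see \cite[Chapter 3]{CS}. The set $D^+\nu(x)$ is compact, uniformly bounded and upper semicontinuous in $x$. The function $\nu$ is Lipschitz on $U$ in the Euclidean sense, and its one sided derivative in the direction $A$ is $\min_{P\in D^+\nu(x)}\lan P,A\ran$. In particular, $D_H^+\nu(x)=\{P_H:P\in D^+\nu(x)\}$.

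Let $x,xA\in U$, $P\in D^+\nu(x)$ and $P'\in D^+\nu(xA)$. The curve $t\mapsto x\cdot tA$ is a Euclidean segment, so Taylor's formula gives
\begin{equation}\label{monot}
\nu(xA)\leq\nu(x)+\lan P,A\ran+C|A|^2,\qquad\lan P'-P,A\ran\leq C|A|^2 .
\end{equation}

For the rest of the section we assume $0\notin D^+_H\nu(x_0)$. Shrinking $U$, we find a unit vector $e$ and $c>0$ with
\begin{equation}\label{noncrit}
\lan P_H,e\ran\geq c\qquad\mbox{for all }x\in U,\ P\in D^+\nu(x).
\end{equation}
We fix a ball $U'$ centered at $x_0$ with closure in $U$.

Write $\|\cdot\|$ for the norm of $L^2(0,h;\R^2)$. The horizontal curve starting at $x$ with velocity $a\in L^2(0,h;\R^2)$ ends at $xE(a)$, where
\[
E(a)=\Big(\int_0^ha,\ \sigma(a)\Big),\qquad\sigma(a)=\frac12\iint_{s<s'}\omega(a(s),a(s'))\,ds\,ds' .
\]
For $x\in U'$ and small $h$, we call $q$ {\em optimal} if it maximizes $\nu(xE(q))-\frac12\|q\|^2$. Equivalently, $q$ is the velocity of a constant speed minimizer $\eta$ from $x$ to a minimum point $y$ of $\Gamma(h,x,\cdot)$. Optimal velocities exist, and $d(x,y)\leq2h$, so $\eta$ lies in $U$. We put $\xi(s)=\int_0^sq$. Expanding the quadratic form $\sigma$, we get
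\begin{gather}
E(q+b)=E(q)\cdot\big(Lb+\sigma(b)Z\big),\label{expand}\\
Lb=\Big(\int_0^hb,\ \int_0^h\omega\big(b(s),\xi(h)-\xi(s)\big)ds\Big).\nonumber
\end{gather}
The adjoint of $L$ is $(L^*P)(s)=P_H-P_3J(\xi(h)-\xi(s))$.

Optimality and \eqref{expand} give $\min_{P\in D^+\nu(y)}\lan L^*P-q,b\ran\leq0$ for every $b$. By the separation theorem,
\begin{equation}\label{euler}
q=L^*Q\qquad\mbox{for some }Q\in D^+\nu(y).
\end{equation}
Thus $q'=Q_3Jq$ and $q(h)=Q_H$. By \eqref{noncrit}, for small $h$ we have
\begin{equation}\label{speed}
c\leq|q|\leq1,\qquad\lan q(s),e\ran\geq c/2 .
\end{equation}

We set $\Lambda=LL^*$ and introduce the dual norms
\[
|P|_q^*=\lan\Lambda P,P\ran^{1/2}=\|L^*P\|,\qquad|A|_q=\lan\Lambda^{-1}A,A\ran^{1/2}.
\]
Since $\xi(h)-\xi(s)=(h-s)Q_H+O(h^2)$, the matrix $\Lambda$ is invertible and
\begin{equation}\label{norms}
|P|_q^*\asymp h^{1/2}|P_H|+h^{3/2}|P_3|,\qquad|A|_q\asymp h^{-1/2}|A_H|+h^{-3/2}|A_3| .
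\end{equation}
In particular $\det\Lambda\asymp h^5$. Notice also that $|Lb|_q\leq\|b\|$.

We transport vectors and covectors from $x$ to $y$ by
\[
\widehat A=\big(A_H,\,A_3+\omega(A_H,\xi(h))\big),\qquad\widehat P=\big(P_H+P_3J\xi(h),\,P_3\big).
\]
Then $A\cdot E(q)=E(q)\cdot\widehat A$ and $\lan\widehat P,\widehat A\ran=\lan P,A\ran$. Both maps have determinant one. Since $|\xi(h)|\leq h$, we also have $|\widehat A|_q\asymp|A|_q$ and $|\widehat P|^*_q\asymp|P|_q^*$.

\begin{lem}[Contraction of vectors]\label{contract}
For small $h$ and $x\in U'$ the optimal velocity $q$ is unique. Denote its endpoint by $F_h(x)$. If $xA\in U'$ and $F_h(xA)=F_h(x)B$, then
\[
|B|_q\leq(1+Ch)|\widehat A|_q+Ch^{-1/2}|\widehat A|_q^2 .
\]
\end{lem}

\begin{proof}
Let $q$ be optimal at $x$, with endpoint $y$ and covector $Q$ as in \eqref{euler}. Let $\tilde q$ be optimal at $xA$, with endpoint $yB$ and covector $\tilde Q$. Put
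\[
b=\tilde q-q,\qquad a=L^*(\tilde Q-Q),\qquad\alpha=|\widehat A|_q .
\]
By \eqref{expand},
\[
B=\widehat A+Lb+\ep Z,\qquad\ep=\sigma(b)+\tfrac12\,\omega\Big(A_H,\int_0^hb\Big).
\]
We have $|\ep|\leq h\|b\|^2+|A|^2\leq C$ and $|A|^2\leq Ch\alpha^2$. Therefore
\[
|\ep|+|B|^2\leq Ch(\|b\|^2+\alpha^2).
\]
By \eqref{euler}, $(b-a)(s)=-\tilde Q_3J\int_s^hb$, so $\|b-a\|\leq Ch\|b\|$. Now \eqref{monot} gives
\[
C|B|^2\geq\lan\tilde Q-Q,B\ran\geq-\|a\|\alpha+\lan a,b\ran-C|\ep| .
\]
Hence $(1-Ch)\|b\|^2\leq2\alpha\|b\|+Ch\alpha^2$, that is, $\|b\|\leq C\alpha$. For $A=0$ this proves uniqueness.

Next we write $B=\widehat A+\Lambda(\tilde Q-Q)+W$, where $W=L(b-a)+\ep Z$. By \eqref{norms}, $|W|_q\leq Ch\alpha+Ch^{-1/2}\alpha^2$. Pairing with $\Lambda^{-1}B$ and using \eqref{monot} again, we obtain
\[
|B|_q^2\leq(\alpha+|W|_q)|B|_q+C|B|^2\leq(\alpha+|W|_q)|B|_q+Ch|B|_q^2 ,
\]
which is the desired estimate.
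\end{proof}

The last part of an optimal trajectory is optimal, so
\begin{equation}\label{dynprog}
F_h(x)=F_{h-s}(\eta(s))\qquad\mbox{for }0\leq s<h\mbox{ with }\eta(s)\in U' .
\end{equation}
Together with Lemma~\ref{contract}, this shows that $F_h(x)$ is locally Lipschitz in $(h,x)$, in the Euclidean sense, for small $h>0$. We set $F_0(x)=x$. By \eqref{speed}, $d(F_h(x),x)\leq h$.

The next lemma is where the eikonal equation enters.

\begin{lem}[Growth of jumps]\label{jump}
Let $y=F_h(x)$ and $g=g(h,x)$.
\begin{enumerate}
\item Every $P\in D^+\nu(x)$ satisfies $|\widehat P-Q|_q^*\leq(1+Ch)\sqrt{2g}$. In particular, $|v-q(0)|\leq C\sqrt{g/h}$ for all $v\in D_H^+\nu(x)$.
\item If $D^+\nu(y)$ lies in a line, then its diameter for $|\cdot|_q^*$ is at least $2(1-Ch)\sqrt{2g}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $f\in\cF$ put $\pi(s)=df(\eta(s))-(q(s),Q_3)$. Differentiating $|\nabla_Hf|^2=1$ and commuting the vector fields, we find
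\[
\sum_iX_if\,X_i(\nabla_Hf)=Zf\,J\nabla_Hf,\qquad\sum_iX_if\,X_i(Zf)=0 .
\]
The velocity of $\eta$ is $q=\nabla_Hf-\pi_H$, and $q'=Q_3Jq$. Hence
\[
\pi_H'=\pi_3Jq+O(|\pi_H|),\qquad\pi_3'=O(|\pi_H|).
\]
Integrating from $s_0\in\{0,h\}$, we get
\[
\pi_H(s)=\pi_H(s_0)+\pi_3(s_0)J\big(\xi(s)-\xi(s_0)\big)+O\big(\sqrt h\,\|\pi_H\|\big).
\]
The main term is $L^*(\widehat{df(x)}-Q)$ for $s_0=0$, and $L^*(df(y)-Q)$ for $s_0=h$. Therefore both $|\widehat{df(x)}-Q|_q^*$ and $|df(y)-Q|_q^*$ equal $(1+O(h))\|\pi_H\|$.

On the other hand, $|\nabla_Hf|=1$ and $\|q\|^2=d(x,y)^2/h$ give
\[
\tfrac12\|\pi_H\|^2=f(x)-f(y)+\tfrac h2+\tfrac12\|q\|^2=g+(f-\nu)(x)-(f-\nu)(y).
\]
So $\|\pi_H\|^2\leq2g$ if $f$ is active at $x$, and $\|\pi_H\|^2\geq2g$ if $f$ is active at $y$.

The first estimate of (1) follows by convexity. The second follows from \eqref{norms}, because $Q$ is the transport of $(q(0),Q_3)$. In case (2), $D^+\nu(y)$ is a segment containing $Q$, whose endpoints are differentials of functions active at $y$. Each of them has distance at least $(1-Ch)\sqrt{2g}$ from $Q$.
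\end{proof}

Let $S$ be a map from a rectangle into $U$ that is Lipschitz in the Euclidean sense. We regard the cross product $n_S=\partial_1S\times\partial_2S$ as a covector. At a.e.\ point both $S$ and $\nu\circ S$ are differentiable. There, comparing the two one sided derivatives, we see that $\lan P,\partial_iS\ran$ does not depend on $P\in D^+\nu(S)$. If $n_S\neq0$, then $D^+\nu(S)$ is a possibly degenerate segment parallel to $n_S$.

\begin{defin}
The {\em weighted Jacobian} of $S$ is
\[
j_S=\frac{|n_S|}{\diam D^+\nu(S)}\in[0,\infty],
\]
with $j_S=0$ where $n_S=0$.
\end{defin}

Since $n_S$ and $D^+\nu(S)$ are parallel, any norm on covectors gives the same value of $j_S$. Since $D^+\nu$ is bounded, the Euclidean area of $S$, counted with multiplicity, is at most $C\int j_S$. We will also use the identity
\begin{equation}\label{cross}
|A\times A'|_q^*=\sqrt{\det\Lambda}\ \mathrm{area}_q(A,A'),
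\end{equation}
where $\mathrm{area}_q$ is the area of the parallelogram for the Euclidean norm $|\cdot|_q$. It follows from $\Lambda^{1/2}A_1\times\Lambda^{1/2}A_2=\sqrt{\det\Lambda}\,\Lambda^{-1/2}(A_1\times A_2)$.

\begin{prop}[Stability]\label{stab}
If $S$ takes values in $U'$, then $j_{F_h\circ S}\leq(1+Ch)j_S$ a.e.
\end{prop}

\begin{proof}
Let $\tilde S=F_h\circ S$. Consider a point where $S$, $\tilde S$, $\nu\circ S$ and $\nu\circ\tilde S$ are differentiable, and let $x$ be the value of $S$ there. By Lemma~\ref{contract}, for every $\zeta\in\R^2$ we have $|d\tilde S\,\zeta|_q\leq(1+Ch)|\widehat{dS\,\zeta}|_q$. The transport is unimodular, so $\widehat{n_S}=\widehat{\partial_1S}\times\widehat{\partial_2S}$. Then \eqref{cross} yields
\[
|n_{\tilde S}|_q^*\leq(1+Ch)^2\,|\widehat{n_S}|_q^* .
\]
We may assume that $n_{\tilde S}\neq0$ and $j_S<\infty$. Then $D^+\nu(x)$ is not a point, and $D^+\nu(F_h(x))$ lies in a line. By Lemma~\ref{jump}, the $|\cdot|_q^*$-diameter of the transport of $D^+\nu(x)$ is at most $2(1+Ch)\sqrt{2g}$, while that of $D^+\nu(F_h(x))$ is at least $2(1-Ch)\sqrt{2g}$. In particular $g>0$, and we conclude by taking quotients.
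\end{proof}

\begin{prop}[Consistency]\label{consist}
Let $\gamma:[t_1,t_2+h]\to U'$ be a generalized characteristic. Then
\[
S(s,r)=F_r\big(\gamma(s+h-r)\big),\qquad(s,r)\in[t_1,t_2]\times[0,h],
\]
is Lipschitz, and $j_S\leq Cr$ a.e.
\end{prop}

\begin{proof}
The map $S$ is continuous, and it is locally Lipschitz for $r>0$. For a.e.\ $(s,r)$, the maps $S$ and $\nu\circ S$ are differentiable at $(s,r)$, and $\gamma$ is differentiable at $t=s+h-r$, with horizontal velocity $v\in D^+_H\nu(\gamma(t))$. Let $q$ and $\eta$ be optimal at $\gamma(t)$ for the step $r$, and let $g=g(r,\gamma(t))$. Lemma~\ref{contract} and \eqref{norms} give
\[
|\partial_sS|_q\leq Cr^{-1/2}.
\]
For small $\ep>0$, by \eqref{dynprog} we have
\[
S(s,r)=F_{r-\ep}(\eta(\ep)),\qquad S(s,r-\ep)=F_{r-\ep}(\gamma(t+\ep)).
\]
Moreover $\eta(\ep)^{-1}\gamma(t+\ep)=\ep(v-q(0),0)+o(\ep)$ in the Euclidean sense. We apply Lemma~\ref{contract} and \eqref{norms} with step $r-\ep$, and let $\ep\to0$. This gives
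\[
|\partial_rS|_q\leq Cr^{-1/2}|v-q(0)| .
\]
Since $|v-q(0)|\leq2$, both partial derivatives are bounded in the Euclidean norm by \eqref{norms}. So $S$ is Lipschitz.

Finally, \eqref{cross} and Lemma~\ref{jump}(1) give
\[
|n_S|_q^*\leq Cr^{5/2}\cdot r^{-1/2}\cdot r^{-1/2}\sqrt{g/r}=Cr\sqrt g .
\]
If $n_S\neq0$, then $g>0$, and $D^+\nu(S)$ is a segment of $|\cdot|_q^*$-length at least $\sqrt g$ by Lemma~\ref{jump}(2). Hence $j_S\leq Cr$.
\end{proof}

\section{Uniqueness and branching}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Existence is known from \cite[Theorem 1.5]{Ch}. For uniqueness, it suffices to show that two generalized characteristics $\gamma_1,\gamma_2$ starting at the same point $x_0$ agree for a short time.

Suppose first that $0\in D^+_H\nu(x_0)$. Then $D^+\nu(x_0)$ contains a covector with $P_H=0$, and \eqref{monot} gives $\nu\leq\nu(x_0)+Cd(x_0,\cdot)^2$ near $x_0$. By \eqref{minimal}, for small $t$,
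\[
\int_0^t|\dot\gamma_i|^2=\nu(\gamma_i(t))-\nu(x_0)\leq Ct\int_0^t|\dot\gamma_i|^2 .
\]
So both curves are constant for a short time.

Now let $0\notin D^+_H\nu(x_0)$, and use the notation of Section~\ref{prox}. Fix $\tau>0$ such that the closure of $B(x_0,2\tau)$ lies in $U'$. Let $f$ be active at $x_0$. We extend both $\gamma_i$ to $[-\tau,0]$ by the integral curve of $\nabla_Hf$ ending at $x_0$. Since $\nu\leq f$ and $\nu$ is $1$-Lipschitz, $f$ stays active along this curve. Thus the extensions are still generalized characteristics.

Let $h=\tau/n$, with $n$ large. For $s\in[-\tau,0]$ and $r\in[0,h]$ define
\begin{align*}
c^i_k(s)&=F_h^{\,n-k}\big(\gamma_i(s+kh)\big), &&0\leq k\leq n,\\
S^i_k(s,r)&=F_h^{\,n-k-1}\circ F_r\big(\gamma_i(s+(k+1)h-r)\big), &&0\leq k<n .
\end{align*}
All the points involved lie in $U'$. The map $S_k^i$ is a Lipschitz homotopy between $c^i_{k+1}$ and $c^i_k$. By Propositions~\ref{stab} and~\ref{consist},
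\begin{equation}\label{area}
\sum_{k=0}^{n-1}\mathrm{Area}(S^i_k)\leq Cn(1+Ch)^n\,\tau h^2\longrightarrow0\qquad\mbox{as }n\to\infty .
\end{equation}

We examine the boundaries of these surfaces. The curve $c^i_n$ is $\gamma_i|_{[0,\tau]}$. The curve $c_0^i$ and the sides $S_k^i(-\tau,\cdot)$ involve $\gamma_i$ only at nonpositive times, so they do not depend on $i$. Put $\ell(x)=\lan x_H-(x_0)_H,e\ran$. Each point of a side $S^i_k(0,\cdot)$ is reached from $x_0$ in total time $\tau$, following first $\gamma_i$ and then optimal trajectories. By \eqref{noncrit} and \eqref{speed}, these sides lie in $\{\ell\geq c\tau/2\}$.

Let $\alpha$ be a smooth $1$-form on $\R^3$ vanishing on $\{\ell\geq c\tau/2\}$. We apply Stokes' theorem to each $S^i_k$, sum over $k$ and subtract the identities for $i=1,2$. By \eqref{area} we obtain
\begin{equation}\label{currents}
\int_{\gamma_1|_{[0,\tau]}}\alpha=\int_{\gamma_2|_{[0,\tau]}}\alpha .
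\end{equation}
By \eqref{noncrit}, $c\leq(\ell\circ\gamma_i)'\leq1$ a.e. So $\ell\circ\gamma_i$ has a bi-Lipschitz inverse $t_i$ on $[0,c\tau]$. In \eqref{currents} take $\alpha=\chi(\ell)\,x_j\,d\ell$, where $x_j$ is any coordinate and $\chi\in C_c^\infty(0,c\tau/2)$. We find that $\gamma_1\circ t_1=\gamma_2\circ t_2$ on $[0,c\tau/2]$. By \eqref{minimal},
\[
t_i'=\frac1{\lan p_0(\gamma_i\circ t_i),e\ran}\qquad\mbox{a.e.}
\]
Hence $t_1=t_2$ on this interval, and $\gamma_1=\gamma_2$ for a short time.

The semigroup property follows from uniqueness. Let $x_k\to x$ in $\Omega$. The curves $\gamma_{x_k}$ have speed at most one, and by \eqref{minimal} they stay in a compact subset of $\Omega$. Since $D_H^+\nu$ is upper semicontinuous with compact convex values, every locally uniform limit of them solves \eqref{flow}, see \cite{AC}. By uniqueness this limit is $\gamma_x$, which proves continuity.
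\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $m=\dim V_1\geq3$. Choose a nonzero linear functional $z$ on $V_2$, extended by zero on $V_1$. The skew form $\omega(a,b)=z([a,b])$ on $V_1$ is nonzero. We put it in normal form and rescale $z$. This gives an orthonormal basis with $\omega(e_1,e_2)=1$ and $\omega(e_i,e_j)=0$ for $i\leq2<j$. Let $x_1,\dots,x_m$ be the corresponding coordinates, and set
\[
w=z-\frac{x_1x_2}4,\qquad\psi_\pm=\frac{x_1}2\pm w .
\]
Since $X_jz=\frac12\omega(x_H,e_j)$, we have $X_1w=-3x_2/4$ and $X_2w=x_1/4$. For $j\geq3$ we have $X_jw=0$ on $\{x_3=\dots=x_m=0\}$.

The fields $X_j$ with $j\neq3$ are tangent to the hyperplane $\{x_3=0\}$, and $X_3$ is transversal to it. For $a,b\in\{+,-\}$, the method of characteristics gives a smooth solution $f_{ab}$ of $|\nabla_Hf|=1$ near the origin with
\[
f_{ab}=\psi_a,\qquad X_3f_{ab}=b\Big(1-\sum_{j\neq3}(X_j\psi_a)^2\Big)^{1/2}\qquad\mbox{on }\{x_3=0\}.
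\]
Indeed, $X_3f_{ab}(0)=b\sqrt3/2\neq0$, so these data are noncharacteristic. Take $r>0$ such that the four solutions are defined on the closure of $B(0,5r)$, and put
\[
u=r+\min_{a,b}f_{ab},\qquad\Omega=\{x\in B(0,5r):u(x)>0\}.
\]

We claim that $\nu=u$ on $B(0,r/2)$. The function $u$ is $1$-Lipschitz along horizontal curves, so $r/2<u(x)<3r/2$ for $x$ in this ball. A horizontal curve from $x$ can leave $\Omega$ only through $\{u=0\}$ or through $\partial B(0,5r)$. In both cases its length is at least $u(x)$. Conversely, if $u(x)=r+f_{ab}(x)$, then the integral curve of $-\nabla_Hf_{ab}$ from $x$ reaches $\{u\leq0\}$ within time $u(x)$. This proves the claim.

On the set $M=\{x_3=\dots=x_m=0,\ w=0\}\cap B(0,r/2)$ the four functions coincide. Taking convex combinations of their gradients, we find that at the points of $M$
\begin{equation}\label{slide}
\Big(\frac12-\frac{3\mu x_2}4\Big)e_1+\frac{\mu x_1}4\,e_2\in D^+_H\nu(x)\qquad\mbox{for all }|\mu|\leq1 .
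\end{equation}
Also $\frac12e_1\pm\frac{\sqrt3}2e_3\in D^+_H\nu(0)$, so $0\in\Sigma_H$.

For $|\lambda|\leq1$, let $\varphi$ solve
\[
\varphi'=\frac1{2(1+9\lambda^2\varphi^4)},\qquad\varphi(0)=0,
\]
and let $\gamma^\lambda$ be the horizontal lift of $\varphi e_1+\lambda\varphi^3e_2$ starting at the origin. Its speed is at most $1/2$. Along it $z=\frac12\int(x_1dx_2-x_2dx_1)=\lambda\varphi^4/4$, so $w=0$. Thus $\gamma^\lambda(t)\in M$ for $0\leq t\leq\min\{1/3,r/2\}$. Its velocity $\varphi'e_1+3\lambda\varphi^2\varphi'e_2$ is the vector in \eqref{slide} with
\[
\mu=\frac{6\lambda\varphi}{1+9\lambda^2\varphi^4},
\]
and $|\mu|\leq1$ because $\varphi\leq1/6$. Hence the curves $\gamma^\lambda$ are smooth generalized characteristics starting at the origin. Distinct values of $\lambda$ give curves that meet only at the origin.
\end{proof}

\end{document}
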